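\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\proj{\mathbb{P}}
\def\Oh{\mathcal{O}}
\def\mZ{\mathcal{Z}}
\def\mK{\mathcal{K}}
\def\mN{\mathcal{N}}
\def\PSPACE{{\sf PSPACE}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ud}{\mathrm{d}}

\title{Adjoint Forms and the Complexity of Testing\\ for Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a complex algebraic variety has rational
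singularities is $\PSPACE$-complete. The variety is given as the zero set of
arbitrary integer polynomials, which need not generate its ideal. The upper
bound comes from a parallel polynomial time algorithm. It finds generators of
the Grauert-Riemenschneider sheaf from the growth of periods in a pencil of
smooth hypersurfaces, and then tests whether a matrix of traces has constant
rank. The lower bound holds for zero sets of quadratic polynomials. To prove it,
we attach to each bipartite graph an affine cone, which has rational
singularities exactly when the independence complex of the graph is acyclic.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020)} 68Q17, 14Q20, 14B05, 68W30

\section{Introduction}
A basic problem in algorithmic algebraic geometry is to decide how singular a
given variety is. Smoothness of a projective variety can be tested in parallel
polynomial time~\cite{Sch12}. Among singular varieties, those with
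{\em rational singularities} play a central role, because their coherent
cohomology can be computed on a resolution. They include normal toric varieties,
Schubert varieties, and the log terminal varieties of the minimal model
program~\cite{Kol13}.

The definition suggests to compute a resolution of singularities. The
complexity of Hironaka's algorithm is analyzed in~\cite{BGMW11}, see
also~\cite{BGMW25}. In dimension $m$ the resulting bound belongs to the
Grzegorczyk class $\mathcal{E}^{m+3}$.

For special varieties there are other criteria. A hypersurface or a complete
intersection has rational singularities iff the roots of its Bernstein-Sato
polynomial satisfy a certain inequality~\cite{Sai93,BMS06}. These polynomials,
and also multiplier ideals, can be computed with Gr\"obner bases in Weyl
algebras~\cite{Oak97,Shi11,BL10}, for which the general degree bounds are double
exponential. A local complete intersection has rational singularities iff all of
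its jet schemes are irreducible~\cite{Mus01}. A general variety has rational
singularities iff its reductions modulo all large primes are
$F$-rational~\cite{Smi97,Har98,MS97}. The last two criteria consist of
infinitely many conditions.

As for lower bounds, topological questions on complex varieties, such as
connectedness, are $\PSPACE$-hard~\cite{Sch07}. Hard homological problems are
easily encoded in unions of linear spaces, but such unions are not normal where
their components meet. To our knowledge, neither a single exponential time test
for rational singularities of arbitrary varieties nor a matching lower bound
has been published.

\subsection{Main Result}
In this paper we determine the complexity of the problem. Zero sets always
carry their reduced structure.

\begin{theorem}\label{thm:main}
Given $f_1,\ldots,f_r\in\Z[X_1,\ldots,X_N]$, it is $\PSPACE$-complete to decide
whether $X:=\mZ(f_1,\ldots,f_r)\subseteq\C^N$ has rational singularities.
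More precisely:
\begin{enumerate}
\item[(i)] If the $f_i$ have degree at most $d\ge2$ and coefficients of bit size
at most $\ell$, then the problem can be solved in parallel time
$(N\log(rd\ell))^{\Oh(1)}$. In particular, it can be solved in polynomial space
and in single exponential time.
\item[(ii)] Each language in $\PSPACE$ has a polynomial time many-one reduction
to the problem with $d=2$. The variety $X$ produced by the reduction is
irreducible. It has rational singularities on the yes-instances, and it is not
even Cohen-Macaulay on the no-instances.
\end{enumerate}
\end{theorem}

Since the property is local, part (i) also applies to projective varieties. For
Gorenstein varieties it yields a test for canonical
singularities~\cite[Corollary 5.24]{KM98}. The varieties in part (ii) have large
codimension, and we do not prove hardness for hypersurfaces or complete
intersections. We make no attempt to optimize the exponent in part (i).

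\subsection{Adjoint Forms and Cones}
The algorithm rests on Kempf's criterion, which compares the dualizing sheaf of
$X$ with the sheaf $\mK_X$ of top-degree forms that are regular on a resolution.
The Castelnuovo-Mumford regularity of $\mK_X$ is bounded by the dimension plus
one, however bad the singularities are. Hence $\mK_X$ is generated by the
adjoint forms of a single known degree of a birational hypersurface. We find
these forms without resolving anything. We deform the hypersurface to a smooth
one and ask which periods stay bounded in the limit. The relation between such
asymptotics and singularities goes back to Malgrange and
Varchenko~\cite{Mal74,Var81}, and we use it in the form provided by Schmid's
theorems~\cite{Schm73}. Griffiths' bounds on pole orders~\cite{Gri69} turn the
question into linear algebra of single exponential size, as in the computation
of Picard-Fuchs equations in~\cite{BLS13}.

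For the lower bound we need a variety whose only possible defect is one
prescribed cohomology group. We start from a line bundle on a toric variety
whose cohomology is that of a simplicial complex. Then we move this cohomology
into the first power of a very ample line bundle on a projective bundle, so that
the higher powers have none. The device is the one behind Gieseker's examples of
ample bundles~\cite{Gie71}. The homology of a clique complex in a given degree
is known to be hard~\cite{AS16,CK24}, and in fact
$\PSPACE$-complete~\cite{Rud24}. We need vanishing in all degrees at once, so we
include a direct proof.

\section{Preliminaries}
\subsection{Notation}
Varieties are reduced, defined over $\C$, and possibly reducible. We write
$I(X)$ for the vanishing ideal of $X\subseteq\C^N$, and $I(X)_{\le k}$ for its
elements of degree at most $k$. If $X$ is defined by polynomials of degree at
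most $d$, then the degrees of its irreducible components add up to at most
$d^N$. A topological space is called {\em acyclic} iff its reduced rational
homology vanishes in all degrees.

\subsection{Rational Singularities}\label{ss:rat}
Let $\mu\colon\tilde X\to X$ be a resolution of singularities. The variety $X$
has {\em rational singularities} iff $\mu_*\Oh_{\tilde X}=\Oh_X$ and
$R^i\mu_*\Oh_{\tilde X}=0$ for all $i>0$. In this case $X$ is normal, so its
irreducible components are disjoint. For equidimensional $X$ the
{\em Grauert-Riemenschneider sheaf} $\mK_X:=\mu_*\omega_{\tilde X}$ is a
subsheaf of the dualizing sheaf $\omega_X$. We use the following two criteria.

{\em Kempf's criterion}~\cite[Theorem 5.10]{KM98} says that an equidimensional
variety $X$ has rational singularities iff it is Cohen-Macaulay and
$\mK_X=\omega_X$.

The {\em cone criterion}~\cite[Proposition 3.13]{Kol13} concerns an irreducible
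projective variety $Z$ with rational singularities. Its affine cone has rational
singularities iff the homogeneous coordinate ring of $Z$ equals
$\bigoplus_{k\ge0}H^0(Z,\Oh_Z(k))$ and $H^i(Z,\Oh_Z(k))=0$ for all $i>0$ and
$k\ge0$.

\subsection{Adjoint Ideals}\label{ss:adj}
Let $n\ge1$, and let $F$ be a squarefree form of degree $\delta$ defining
$V\subseteq\proj^{n+1}$. Choose a log resolution $\beta$ of $(\proj^{n+1},V)$ on
which the strict transform of $V$ is smooth. Let $E_i$ be its exceptional
divisors, and let $a_i$ and $k_i$ be their multiplicities in $\beta^*V$ and in
the relative canonical divisor. The {\em adjoint ideal} $\adj(F)$ consists of
the functions $g$ with
\begin{equation}\label{eq:adjOrd}
\mathrm{ord}_{E_i}(g)+k_i\ge a_i\quad\text{for all }i.
\end{equation}
The Poincar\'e residue gives an exact sequence
\begin{equation}\label{eq:adjSeq}
0\to\Oh_{\proj^{n+1}}(-\delta)\to\adj(F)\to\mK_V(n+2-\delta)\to0,
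\end{equation}
see~\cite[Proposition 9.3.48]{Laz04}. A holomorphic $n$-form on the smooth part
of $V$ is a section of $\mK_V$ iff it is locally square integrable on $V$. Since
$\mK_V$ is a module over the normalization of $\Oh_V$, the image of $\adj(F)$ in
$\Oh_V$ lies in the conductor. We set
$$
\Ad(F):=H^0(\proj^{n+1},\adj(F)(\delta-1)).
$$
If $F$ has rational coefficients, then $\beta$ and $\Ad(F)$ can be defined
over~$\Q$.

\begin{lemma}\label{lem:gen}
The residues of the elements of $\Ad(F)$ generate $\mK_V(n+1)$.
\end{lemma}
\begin{proof}
The vanishing theorems of Grauert-Riemenschneider and Kawamata-Viehweg give
$H^i(V,\mK_V(k))=0$ for all $i,k>0$. Since $\dim V=n$, the sheaf $\mK_V$ is
$(n+1)$-regular, so $\mK_V(n+1)$ is globally
generated~\cite[Theorem 1.8.5]{Laz04}. By~\eqref{eq:adjSeq} its sections lift to
$\Ad(F)$.
\end{proof}

\subsection{Model of Computation}
Parallel time means the depth of a uniform family of Boolean circuits. Put
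$\sigma:=N\log(rd\ell)$. We call a quantity {\em small} iff it is bounded by
$2^{\sigma^{\Oh(1)}}$, and a computation {\em fast} iff it runs in parallel time
$\sigma^{\Oh(1)}$. A polynomial is called small iff it has $\sigma^{\Oh(1)}$
variables, small degree, and integer coefficients of small bit size. A small
number of fast computations performed in parallel is fast, and so is a constant
number of them performed in sequence. Fast computations can be simulated in
space $\sigma^{\Oh(1)}$~\cite{Bor77}. Note that an algebraic circuit over $\Q$
of depth $\sigma^{\Oh(1)}$ produces numbers of small bit size from such inputs,
so its evaluation is fast.

\subsection{Parallel Subroutines}\label{ss:sub}
The following computations are fast.
\begin{enumerate}
\item[(S1)] Linear algebra with matrices of small size, whose entries are small
polynomials divided by a common small polynomial. This includes products of a
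small number of matrices, characteristic polynomials, ranks, kernels, images,
and solutions of linear systems over the field of rational
functions~\cite{BCP83,Ber84,Mul87}.
\item[(S2)] Given a small number of small polynomials with zero set $X$, compute
equations for the equidimensional parts of $X$~\cite{GH91}.
\item[(S3)] For such an $X$ and small $k$, compute a basis of $I(X)_{\le k}$.
This is done in~\cite{BS09} with Sz\'ant\'o's algorithm~\cite{Sza99}, see
also~\cite[\S4.2]{Sch12}.
\item[(S4)] Decide whether a small number of small polynomials have a common
real zero~\cite{Ren92}. This includes the same question for complex zeros.
\end{enumerate}

\section{Adjoint Forms and Periods}\label{se:periods}
\subsection{Theory}
Let $F$ be as in \S\ref{ss:adj}, with rational coefficients. The elements of
$\Ad(F)$ correspond to forms with poles. To get rid of the poles we pass to a
generic branched cover. Let $M$ be a complex $(n+2)\times(n+2)$ matrix whose
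entries are algebraically independent over $\Q$, and let $\K\subseteq\C$ be the
field they generate. With $q:=n+2$ and $e:=q\delta$ define
$$
\psi:=M\cdot(Z_0^q,\ldots,Z_{n+1}^q)^T,\qquad
\Phi:=F\circ\psi,\qquad \Gamma:=\sum_iZ_i^e,\qquad \Phi_t:=\Phi+t\Gamma.
$$
The hypersurface $V_t:=\mZ(\Phi_t)$ is smooth for all $t\ne0$ near $0$. If $g$
is a form of degree $\delta-1$, then $g\circ\psi$ has degree $e-n-2$. So we get
a holomorphic $n$-form
$$
\omega_g(t):=\Res\frac{(g\circ\psi)\,\Omega}{\Phi_t}\quad\text{on }V_t,\qquad
\Omega:=\sum_i(-1)^iZ_i\,\ud Z_0\wedge\cdots\wedge\widehat{\ud Z_i}\wedge\cdots
\wedge\ud Z_{n+1}.
$$
We denote by $\|\omega\|^2:=|\int_{V_t}\omega\wedge\bar\omega|$ the squared
$L^2$-norm.

\begin{lemma}\label{lem:norm}
As $t\to0$, the norm $\|t\omega_g(t)\|$ is bounded for every $g$. The norm
$\|\omega_g(t)\|$ is bounded iff $g\in\Ad(F)$.
\end{lemma}
\begin{proof}
The coordinate hyperplanes and the Fermat hypersurface of degree $\delta$ form a
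simple normal crossing divisor. By Kleiman's transversality theorem, the
pullback under $\beta$ of its translate by $M$ has simple normal crossings
together with $\beta^*V$ and the $E_i$. Locally, the base change of $\beta$ by
$\psi$ extracts $q$-th roots of the coordinates defining those hyperplanes.
Hence this base change is a log resolution $P'\to\proj^{n+1}$ of $V_0$, with the
same numbers $a_i,k_i$, and the divisor of $\Gamma$ on $P'$ is smooth and
transversal to all strata. In particular, $\Phi$ is squarefree, and
by~\eqref{eq:adjOrd} we have $g\in\Ad(F)$ iff $g\circ\psi$ lies in $\adj(\Phi)$.

We estimate the norm on $P'$. By compactness it suffices to do so in a polydisc
around a zero of $\Phi$. In suitable coordinates $z$, the equation $\Phi_t$
equals, up to a unit independent of $t$,
$$
z^a+t\qquad\text{or}\qquad z^a+tz_m\quad\text{with }a_m=0,
$$
where $z^a$ is a nonconstant monomial. Write the pullback of
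$(g\circ\psi)\Omega$, divided by this unit, as $J\,\ud z$. For each $i$ with
$a_i>0$ we have
\begin{equation}\label{eq:local}
\omega_g(t)=\pm\frac{J}{\partial z^a/\partial z_i}\bigwedge_{j\ne i}\ud z_j,
\end{equation}
and the projection forgetting $z_i$ is generically at most $a_i$-to-one on the
hypersurface. So the integral is bounded uniformly in $t$ whenever the
coefficient in~\eqref{eq:local} is.

In the first case $t/(\partial z^a/\partial z_i)=-z_i/a_i$ on the hypersurface.
In the second case we have $t\omega_g(t)=\pm J\bigwedge_{j\ne m}\ud z_j$, and the
projection forgetting $z_m$ is injective. This proves the first claim.

Now let $g\in\Ad(F)$. By~\eqref{eq:adjOrd}, $J$ is divisible by the exceptional
part of $z^a$. If the strict transform of $V_0$ passes through the center of the
polydisc, take for $z_i$ its equation, so that $a_i=1$. Otherwise take any $i$
with $a_i>0$. In both cases $\partial z^a/\partial z_i$ divides $J$, hence
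$\|\omega_g(t)\|$ is bounded.

Conversely, suppose that the norm is bounded. Near a compact subset of the
smooth part of $V_0$, the hypersurfaces $V_t$ and the forms $\omega_g(t)$
converge smoothly. Hence $\omega_g(0)$ is square integrable, so $g\circ\psi$
lies in $\adj(\Phi)$.
\end{proof}

The primitive cohomology groups $H^n_{\rm prim}(V_t)$ form a polarized variation
of Hodge structures. Let $b$ be its rank. Its Gauss-Manin connection has regular
singularities, and its local monodromy is quasi-unipotent~\cite{Schm73}. A
{\em period} of a meromorphic section $v$ is its integral over a locally
constant family of cycles with complex coefficients. It has a convergent
expansion
\begin{equation}\label{eq:exp}
\sum_\alpha t^\alpha p_\alpha(\log t)
\end{equation}
with polynomials $p_\alpha$ of bounded degree, where $\exp(2\pi i\alpha)$ is an
eigenvalue of the monodromy. The order $k$ of such an eigenvalue satisfies
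$\varphi(k)\le b$, so the denominator of $\alpha\in\Q$ is at most $2b^2$. All
limits of periods are taken in sectors.

\begin{lemma}\label{lem:schmid}
Let $v$ be a meromorphic section of the Hodge bundle $F^n$. Then $\|v(t)\|$ is
bounded as $t\to0$ iff all periods of $v$ are bounded.
\end{lemma}
\begin{proof}
After extracting a root of $t$ the monodromy is unipotent. Let $\mathsf N$ be
its logarithm, and let $W$ be the monodromy weight filtration centered at $n$.
We use three results of~\cite[\S4, \S6]{Schm73}. The Hodge bundles extend to
subbundles of the canonical extension. On its fiber at $0$, the filtrations $W$
and $F$ define a mixed Hodge structure, on which $\mathsf N$ has type
$(-1,-1)$. A section $u$ of the canonical extension with
$u(0)\in W_l\setminus W_{l-1}$ has squared Hodge norm comparable to
$|\log|t||^{l-n}$.

If $v\ne0$, write $v=t^ku$ with $0\ne u(0)\in F^n$. For $k>0$ both conditions
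hold, and for $k<0$ both fail. Let $k=0$. Then the norm is bounded iff
$u(0)\in W_n$, and the periods are bounded iff $\mathsf Nu(0)=0$. We always have
$\ker\mathsf N\subseteq W_n$. Conversely, $\mathsf N$ maps $F^n\cap W_n$ into
$F^{n-1}\cap W_{n-2}$. This space is zero, because all Hodge types $(p,p')$ that
occur satisfy $p,p'\ge0$.
\end{proof}

Let $H$ be the $b$-dimensional vector space over $\K(t)$ given by the primitive
de Rham cohomology of the generic member of the pencil. The operator
$\theta:=t\,\ud/\ud t$ acts on $H$ through the connection. Let
$R:=\K[t]_{(t)}$, and let $\Lambda\subseteq H$ be the $R$-module generated by
all $\theta^j\omega_g$, where $j\ge0$ and $g$ is a monomial. By Fuchs'
criterion, each element of $H$ is annihilated by a monic polynomial in $\theta$
of degree at most $b$ with coefficients in $R$. So the generators with $j<b$
suffice. The operator $\theta$ acts on the $\K$-vector space
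$\Lambda/t^2\Lambda$, which has dimension at most $2b$. Define
$$
\Pi(T):=\prod_\alpha(T-\alpha),
$$
where $\alpha$ runs through the rational numbers in $[-1,0]$ with denominator at
most~$2b^2$.

\begin{proposition}\label{prop:lattice}
A form $g$ of degree $\delta-1$ over $\K$ lies in $\Ad(F)$ iff the class of
$\theta\omega_g$ in $\Lambda/t^2\Lambda$ lies in the image of $\Pi(\theta)^{2b}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:norm} and~\ref{lem:schmid} the periods of $t\omega_g$ are
bounded. Hence only exponents $\alpha\ge-1$ occur in the periods of elements of
$\Lambda$. Let $\Lambda_+\subseteq\Lambda$ consist of the elements for which only
exponents $\alpha>0$ occur. This is a $\theta$-stable $R$-module containing
$t^2\Lambda$. A series~\eqref{eq:exp} is bounded iff its image under $\theta$
has only positive exponents. So the two lemmas show
$$
g\in\Ad(F)\iff\theta\omega_g\in\Lambda_+.
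$$

A power of $\Pi(\theta)$ removes all terms with $\alpha\le0$, so $\Pi(\theta)$ is
nilpotent on $\Lambda/\Lambda_+$. It remains to show that it is invertible on
$\Lambda_+/t^2\Lambda$, for then this subspace is the image of
$\Pi(\theta)^{2b}$.

The period vectors of an $R$-basis of $\Lambda_+$ are all the solutions of a
system $\theta Y=C(t)Y$ with entries in $R$. For each eigenvalue $\lambda$ of
$C(0)$, the method of Frobenius yields a solution $t^\lambda(Y_0+o(1))$ with
$Y_0\ne0$. Hence $\lambda>0$. The eigenvalues of $\theta$ on
$\Lambda_+/t^2\Lambda_+$ are the numbers $\lambda$ and $\lambda+1$, and none of
them is a root of $\Pi$. The same is then true on the quotient
$\Lambda_+/t^2\Lambda$.
\end{proof}

\subsection{Computation}
\begin{proposition}\label{prop:adjoint}
If $F$ is small, then a basis of $\Ad(F)$ over $\Q$ can be computed fast.
\end{proposition}
\begin{proof}
We treat the $(n+2)^2$ entries of $M$ as indeterminates and apply (S1) a constant
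number of times.

By~\cite[Theorems 4.2 and 4.3]{Gri69}, the space $H$ is spanned by the residues
of the forms $h\Omega/\Phi_t^{n+1}$. Moreover, the residue of
$h\Omega/\Phi_t^{n+2}$ vanishes in $H$ iff
$$
h=\Phi_t\sum_i\frac{\partial B_i}{\partial Z_i}
-(n+1)\sum_iB_i\frac{\partial\Phi_t}{\partial Z_i}
$$
for some forms $B_i$ of degree $(n+1)(e-1)$. This presents $H$ as the cokernel of
a matrix of small size. In particular, $b$ is small. Since $\theta$ raises the
pole order by one, we can compute a basis of $H$, the matrix of the connection,
and the coordinates of the $\omega_g$.

Let $p\in\K[t]$ be a common denominator of these data. The coordinate vector of
$\theta^j\omega_g$ is $u_j/p^{j+1}$, where $u_j$ is a vector of polynomials in
$t$, of small degree for $j\le b$. The quotient rule expresses $u_{j+1}$ as the
image of $u_j$ under an explicit $\K$-linear map. So all generators
$v_1,v_2,\ldots$ of $\Lambda$ are obtained from products of at most $b$ matrices.

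Membership of a vector $v$ in the $R$-span of vectors $w_j$ is tested as follows.
Clear denominators, and let $D$ bound the degrees in $t$. Some of the $w_j$ form
a basis of their span, since $R$ is a discrete valuation ring. By Cramer's rule,
membership holds iff $r_0v=\sum_jr_jw_j$ with polynomials of degree at most $bD$
and $r_0(0)=1$. This is a linear system of small size over $\K$.

Using this test in parallel, select the $v_i$ that do not lie in
$Rv_1+\cdots+Rv_{i-1}+t\Lambda$. By Nakayama's lemma they form a basis of
$\Lambda$. Express their images under $\theta$, as well as the $\theta\omega_g$,
in this basis and reduce modulo $t^2$. Now Proposition~\ref{prop:lattice} is a
linear system over $\K$ for the coefficients of $g$. Compute a basis of its
solutions consisting of polynomials in the entries of $M$. As $\Ad(F)$ is defined
over $\Q$, it is spanned by their coefficients with respect to these entries.
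\end{proof}

\section{Testing for Rational Singularities}\label{se:test}
Let $X\subseteq\C^N$ be equidimensional of dimension $n$ with $0<n<N$ and of
degree $\delta$. We call linear forms $x_1,\ldots,x_n,y$ {\em admissible} iff
\begin{enumerate}
\item[(a)] $x_1,\ldots,x_n$ have no common zero on the part at infinity of the
projective closure $\overline X$, and
\item[(b)] $y$ separates the points of a general fiber of
$x=(x_1,\ldots,x_n)\colon X\to\C^n$.
\end{enumerate}
Under (a), the ring $\C[X]$ is a finite torsion-free module of rank $\delta$
over $A:=\C[x]$. It is generated by the set $\mathcal A$ of monomials in
$X_1,\ldots,X_N$ with all exponents less than $\delta$. The minimal polynomial
$F(x,y)$ of $y$ is squarefree and monic in $y$, and its total degree equals its
degree in $y$. This degree is at most $\delta$, with equality iff (b) holds. In
that case $\overline X$ maps finitely and birationally onto the closure
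$V\subseteq\proj^{n+1}$ of $\mZ(F)$. We use the same letters for forms and their
dehomogenizations.

Let $\mathcal B$ be the set of products $y^jg$, where $0\le j<\delta$ and $g$
runs through a basis of $\Ad(F)$. Let $a\in\mathcal A$ and $c\in\mathcal B$. As
$c$ lies in the conductor of $V$, the product $ac$ is a section of a twist of
$\Oh_V$, and such sections lift to $\proj^{n+1}$. Hence
\begin{equation}\label{eq:reduce}
ac\equiv\sum_{i<\delta}h_i(x)y^i\pmod{I(X)},\qquad\deg h_i+i\le(N+2)\delta,
\end{equation}
with unique polynomials $h_i$. Euler's formula gives
$\Tr(ac/F_y)=h_{\delta-1}$, where $F_y=\partial F/\partial y$ and $\Tr$ is the
trace down to $\C(x)$. Define the matrix
$$
B:=\bigl(\Tr(ac/F_y)\bigr)_{a\in\mathcal A,\,c\in\mathcal B}
$$
with entries in $A$.

\begin{lemma}\label{lem:rank}
The variety $X$ has rational singularities iff $B(p)$ has rank at least $\delta$
for all $p\in\C^n$.
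\end{lemma}
\begin{proof}
Duality for the finite map $x$ identifies the module of sections of $\omega_X$
with $\Hom_A(\C[X],A)$. Here the form $c\,\ud x_1\wedge\cdots\wedge\ud x_n/F_y$
corresponds to the functional $\lambda_c\colon a\mapsto\Tr(ac/F_y)$. A resolution
of $\overline X$ also resolves $V$. So by Lemma~\ref{lem:gen} the $\lambda_c$,
$c\in\mathcal B$, generate the sections of $\mK_X$ as an $A$-module.

If $X$ has rational singularities, then by Kempf's criterion $\C[X]$ is locally
free over $A$ and the $\lambda_c$ generate its dual. Hence $B$ has rank $\delta$
everywhere.

Conversely, suppose that a $\delta\times\delta$ minor with columns
$c_1,\ldots,c_\delta$ does not vanish at $p$. Then
$(\lambda_{c_1},\ldots,\lambda_{c_\delta})\colon\C[X]\otimes_AA_p\to A_p^\delta$
is surjective. It is also injective, since its source is torsion-free of rank
$\delta$. Thus $\C[X]$ is free at $p$, and the $\lambda_{c_i}$ form a basis of
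its dual. If this holds for all $p$, then $X$ is Cohen-Macaulay and
$\mK_X=\omega_X$.
\end{proof}

\begin{example}
For the cone $y^2=x_1x_2$ the adjoint ideal is trivial. The rows $1,y$ and the
columns $1,y$ of $B$ give a minor equal to $-1$. For the cone
$y^3=x_1^3+x_2^3$ the adjoint ideal is the ideal of the vertex. Then $B(0)$
describes the pairing of $\C[y]/(y^3)$ with its ideal $(y)$, so it has rank two.
The first cone has rational singularities and the second does not.
\end{example}

\noindent{\bf Algorithm Rationality Test}\medskip

\noindent{\tt input} $f_1,\ldots,f_r\in\Z[X_1,\ldots,X_N]$ with zero set $X$.
\begin{enumerate}
\item Compute the equidimensional parts $X^{(0)},\ldots,X^{(N)}$ of $X$.
\item {\tt if} two of them intersect {\tt then output} ``No''.
\item {\tt for all} $0<n<N$ with $X^{(n)}\ne\emptyset$ {\tt do in parallel}
\item \quad Find admissible forms $x_1,\ldots,x_n,y$ for $X^{(n)}$, and compute
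$F$.
\item \quad Compute a basis of $\Ad(F)$.
\item \quad Compute the matrix $B$.
\item \quad {\tt if} $B(p)$ has rank less than $\delta$ for some $p\in\C^n$
{\tt then output} ``No''.
\item {\tt output} ``Yes''.
\end{enumerate}

\begin{proposition}\label{prop:upper}
The Rationality Test decides whether $X$ has rational singularities, and it runs
in parallel time $(N\log(rd\ell))^{\Oh(1)}$.
\end{proposition}
\begin{proof}
Correctness: The variety $X$ has rational singularities iff the $X^{(n)}$ are
disjoint and have rational singularities. The parts $X^{(0)}$ and $X^{(N)}$ are
smooth, and Lemma~\ref{lem:rank} applies to the others.

Analysis: Steps 1 and 2 are fast by (S2) and (S4). Put $D:=d^N\ge\delta$.
Condition (a) is the nonvanishing of the Chow form of the part at infinity,
which has degree at most $\delta$ in each $x_i$. Given (a), condition (b) holds
as soon as $y$ avoids certain $\binom\delta2$ hyperplanes. So there are
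admissible forms with coefficients in $\{0,\ldots,D^2\}$. The number of such
candidates is small, and we try all of them in parallel.

The forms of degree $D$ vanishing on the closure of $X^{(n)}$ define it as a
set. They are obtained from (S3), so (a) can be tested with (S4). For each
candidate satisfying (a) we find the minimal polynomial of $y$ in
$I(X^{(n)})_{\le D}$ by linear algebra. We keep a candidate for which its degree
is maximal. Hence step 4 is fast. Step 5 is fast by
Proposition~\ref{prop:adjoint}. In step 6 we solve the
congruences~\eqref{eq:reduce} with (S3) and (S1).

For step 7, the sum of the squared absolute values of all
$\delta\times\delta$ minors of $B(p)$ is, up to sign, a coefficient of the
characteristic polynomial of $B(p)\overline{B(p)}^T$. After clearing
denominators it is a small polynomial in the real and imaginary parts of $p$. We
compute it with (S1) and test for a real zero with (S4).
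\end{proof}

\section{Acyclicity of Independence Complexes}\label{se:acyclic}
The {\em independence complex} $\Delta(G)$ of a graph $G$ consists of the sets of
pairwise nonadjacent vertices.

\begin{proposition}\label{prop:acyclic}
Let $\mathcal L$ be a language in $\PSPACE$. Given a word, one can construct in
polynomial time a bipartite graph $G$ with at least one edge, such that
$\Delta(G)$ is acyclic iff the word lies in $\mathcal L$.
\end{proposition}
\begin{proof}
{\em Step 1: A large graph.} Fix a deterministic polynomial space machine for
$\mathcal L$. Encode its configurations on the given word by strings $c$ of $s$
bits, and let $c_0$ be the initial one. Extend the successor map $c\mapsto c'$
to all strings. Regard the elements of $\{0,1\}^{2s+1}$ as triples
$(\varepsilon,c,j)$ with a bit $\varepsilon$ and $0\le j<2^s$, and put
$$
f(\varepsilon,c,j):=\begin{cases}
0&\text{if $\varepsilon=0$ or $c$ is accepting,}\\
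(1,c',j+1)&\text{otherwise, if $j<2^s-1$,}\\
(1,c_0,0)&\text{otherwise.}
\end{cases}
$$
If the machine accepts, then every orbit of $f$ reaches $0$. If it does not, then
the orbit of $(1,c_0,0)$ never reaches $0$. Let $\mathcal G$ be the multigraph
on $\{0,1\}^{2s+1}$ with one edge from $\xi$ to $f(\xi)$ for each $\xi\ne0$. It
is connected iff the machine accepts. Since it has one edge less than it has
vertices, it is then a tree. So $\mathcal G$ is acyclic iff the machine accepts.

{\em Step 2: A complement of boxes.} From a Boolean circuit for $f$ we obtain a
polynomial size formula $\phi(\xi,w,\eta)$ in conjunctive normal form. Its
solutions are the triples with $\xi\ne0$ and $\eta=f(\xi)$, where $w$ lists the
values of the gates. We let all variables range over $[0,1]$, and say that a
clause {\em holds} iff one of its literals has the value $1$. A variable $v$ is
Boolean iff the clause $v\vee\neg v$ holds. By a {\em box} we mean a nonempty
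product of open intervals, possibly unbounded. The set where a clause fails is
the intersection of the cube with a box.

Let $S$ be the boundary of the square $[0,1]^2$ with coordinates $(u_1,u_2)$. The
points $P:=(0,0)$ and $Q:=(1,0)$ cut $S$ into the open arcs
$S_1:=S\cap\{0<u_1<1,\,u_2<1\}$ and $S_2:=S\cap\{u_2>0\}$. Let
$K\subseteq[0,1]^k$ be the set of all $(u,\xi,w,\eta)$ with $u\in S$ such that
\begin{itemize}
\item $\xi$ is Boolean if $u\ne Q$, and $\eta$ is Boolean if $u\ne P$;
\item $w$ is Boolean and all clauses of $\phi$ hold if $u\in S_1$;
\item all clauses $\xi_i\vee\neg\eta_i$ and $\neg\xi_i\vee\eta_i$ hold if
$u\in S_2$.
\end{itemize}
On $S$, the condition $u\ne Q$ means $u_1<1$ or $u_2>0$, and $u\ne P$ means
$u_1>0$ or $u_2>0$. Hence $\R^k\setminus K$ is an explicit union of polynomially
many boxes.

The fibers of $K$ over $P$ and $Q$ are disjoint unions of cubes, indexed by $\xi$
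and by $\eta$, respectively. Over each arc the fiber is constant and contained in
both of these. Over $S_1$ it has one point for each pair $(\xi,f(\xi))$ with
$\xi\ne0$. Over $S_2$ it has one cube for each pair $(\xi,\xi)$. Collapsing the
cubes, and then the edges over $S_2$, shows that $K$ is homotopy equivalent to
$\mathcal G$.

The origin lies in $K$. Attach a ray to it by setting
$$
K^+:=(K\times\{0\})\cup(\{0\}\times[0,\infty))\subseteq\R^k\times\R.
$$
Denote the coordinates by $(v,h)$. The complement $U:=\R^{k+1}\setminus K^+$ is
covered by the previous boxes times $\R$, together with the boxes $\{h<0\}$ and
$\{h>0,\,\pm v_i>0\}$. Call all these boxes $U_1,\ldots,U_l$. The one-point
compactification of $K^+$ is homotopy equivalent to $K$. By Alexander duality,
$U$ is acyclic iff $K$ is.

{\em Step 3: A bipartite graph.} By the nerve theorem, $U$ is homotopy equivalent
to the nerve $\mN$ of the $U_i$. Boxes that meet pairwise have a common point.
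So the minimal nonfaces of $\mN$ form the nonempty set $\mathcal P$ of pairs
$\{i,j\}$ with $U_i\cap U_j=\emptyset$. The Alexander dual $\mN^*$ consists of
the subsets of $\{1,\ldots,l\}$ that are disjoint from some pair in
$\mathcal P$. It is acyclic iff $\mN$ is.

Let $G$ be the bipartite graph on $\{1,\ldots,l\}\sqcup\mathcal P$ in which each
pair is adjacent to its two elements. Then $\Delta(G)$ is homotopy equivalent to
the suspension of $\mN^*$~\cite{Cso09}. We only need this in homology, where it
is seen as follows. The complex $\Delta(G)$ is the union of the simplex
$\Delta_1$ on $\{1,\ldots,l\}$ and the union $\Delta_2$ of the closed stars of
the vertices in $\mathcal P$. Every intersection of these stars is a cone, so
$\Delta_2$ is contractible. Since $\Delta_1\cap\Delta_2=\mN^*$, the
Mayer-Vietoris sequence gives
$\tilde H_i(\Delta(G))\simeq\tilde H_{i-1}(\mN^*)$.
\end{proof}

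\section{Cones Attached to Bipartite Graphs}\label{se:cones}
\subsection{Cohomology}
Let $G$ be a bipartite graph with vertices $1,\ldots,m$ and edge set
$\mathcal E\ne\emptyset$. Let $I\subseteq\C[z_1,\ldots,z_m]$ be its {\em edge
ideal}, which is generated by the $z_iz_j$ with $\{i,j\}\in\mathcal E$. This is
the Stanley-Reisner ideal of $\Delta(G)$. Let
$$
Y\subseteq\proj(\C^{\mathcal E})\times\proj^{m-1}
$$
be the blow-up of $\proj^{m-1}$ along $I$, with coordinates $(w,z)$. Define
$$
Z:=\Bigl\{(w,z,t)\in Y\times\proj^{m-1}\ \Big|\ \sum_{i=1}^mt_iz_i^4=0\Bigr\}.
$$
Embed $Z$ by $(w,z,t)\mapsto w\otimes z\otimes z\otimes t$, and denote its affine
cone by $X_G$.

\begin{proposition}\label{prop:cone}
The variety $X_G$ is irreducible. If $\Delta(G)$ is acyclic, then $X_G$ has
rational singularities. Otherwise $X_G$ is not Cohen-Macaulay.
\end{proposition}
\begin{proof}
Since $G$ is bipartite, each power $I^k$ is the intersection of the $k$-th powers
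of the minimal primes of $I$~\cite[Theorem 5.9]{SVV94}. These primes are
generated by proper subsets of the variables. Hence all $I^k$ are integrally
closed and saturated, and $Y$ is a normal toric variety. The $z_i^4$ have no
common zero on $Y$, so $Z$ is a $\proj^{m-2}$-bundle over $Y$. Thus $Z$ is
irreducible of dimension $2m-3$ and has rational singularities.

Let $H$ be the pullback of a hyperplane to $Y$, and write
$I\Oh_Y=\Oh_Y(-E)$. We have $H^0(Y,jH-kE)=(I^k)_j$. For $j\ge2k\ge0$ the divisor
$jH-kE$ is globally generated, so it has no higher cohomology by Demazure's
vanishing theorem~\cite[\S9.2]{CLS11}. The relative version of that theorem shows
that $\Oh_Y(-E)$ has no higher direct images on $\proj^{m-1}$. So its cohomology
is that of the ideal sheaf $\tilde I$. The degree zero part of Hochster's
formula~\cite[Theorem 5.3.8]{BH98} now gives
\begin{equation}\label{eq:hochster}
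H^{i+1}(Y,-E)\simeq H^{i+1}(\proj^{m-1},\tilde I)\simeq
\tilde H^i(\Delta(G),\C)\quad\text{for all }i\ge0.
\end{equation}

The line bundle $\Oh_Z(1)$ is the restriction of $\Oh_Y(4H-E)\boxtimes\Oh(1)$.
For $k\ge0$ consider the exact sequence
$$
0\to\Oh_Y((4k-4)H-kE)\boxtimes\Oh(k-1)\to\Oh_Y(4kH-kE)\boxtimes\Oh(k)
\to\Oh_Z(k)\to0.
$$
The middle term has no higher cohomology. Its space of sections
$(I^k)_{4k}\otimes\C[t]_k$ is spanned by the products of $k$ coordinates of the
embedding. So the image of this space is the degree $k$ part $\C[Z]_k$ of the
homogeneous coordinate ring.

The left term has no higher cohomology for $k=0$, because of the factor
$\Oh(-1)$, and none for $k\ge2$, because then $4k-4\ge2k$. Hence for $k\ne1$ we
have $H^0(Z,\Oh_Z(k))=\C[Z]_k$, and the higher cohomology vanishes. For $k=1$,
equation~\eqref{eq:hochster} yields
\begin{align*}
H^0(Z,\Oh_Z(1))/\C[Z]_1&\simeq\tilde H^0(\Delta(G),\C)^m,\\
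H^i(Z,\Oh_Z(1))&\simeq\tilde H^i(\Delta(G),\C)^m\quad\text{for }i>0.
\end{align*}
If $\Delta(G)$ is acyclic, then the cone criterion of \S\ref{ss:rat} applies.
Otherwise $\tilde H^i(\Delta(G),\C)\ne0$ for some $0\le i\le m-2$. Then the local
cohomology of $\C[Z]$ at the vertex is nonzero in cohomological degree $i+1$.
Since $i+1<2m-2=\dim X_G$, the ring $\C[Z]$ is not Cohen-Macaulay.
\end{proof}

\subsection{Equations}
The ideal of $X_G$ may need exponentially many generators, which come from the
cycles of $G$. However, we only have to describe $X_G$ as a set. We compress the
generators with the correct test sequences of~\cite{HS82}, in the deterministic
form due to Koiran~\cite{Koi97}. By a {\em circuit} we now mean an arithmetic
circuit with the operations $+,-,\times$ and the constant $1$.

\begin{lemma}\label{lem:witness}
Given a circuit for $P\in\Z[y_1,\ldots,y_l,s]$, one can construct in polynomial
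time circuits for integers $s_0,\ldots,s_l$ such that for all $y\in\C^l$
$$
P(y,s_0)=\cdots=P(y,s_l)=0\quad\Longrightarrow\quad P(y,\cdot)=0.
$$
\end{lemma}
\begin{proof}
The set $W\subseteq\C^{l+1}$ of tuples violating the claim is defined by
$$
\exists y\,\exists s\quad P(y,s)\ne0\ \wedge\ \bigwedge_iP(y,s_i)=0.
$$
Each $y$ contributes only finitely many tuples, so $\dim W\le l$. The degree and
the bit size of $P$ are at most exponential in the size of the circuit. By
effective quantifier elimination~\cite{FGM90}, $W$ is a Boolean combination of
zero sets of nonzero integer polynomials of degree and bit size less than
$2^\kappa$, where $\kappa$ is a fixed polynomial in $l$ and that size. Since $W$
is not dense, a point at which none of these polynomials vanishes lies outside
$W$.

Put $D:=2^{\kappa+1}$, $s_0:=2^D$, and $s_{i+1}:=s_i^D$. The substitution
$s_i=s_0^{D^i}$ turns each of our polynomials into a univariate polynomial with
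the same nonzero coefficients, and $2^D$ is too large to be one of its roots. The
$s_i$ are computed by repeated squaring.
\end{proof}

\begin{proposition}\label{prop:equations}
Given $G$, one can compute in polynomial time integer polynomials of degree at
most two whose zero set is isomorphic to $X_G$.
\end{proposition}
\begin{proof}
Let $\hat Y\subseteq\C^{\mathcal E}\times\C^m$ be the spectrum of the Rees
algebra $\C[z,I\tau]$. Let $G^*$ arise from $G$ by adding a vertex $0$ adjacent
to all others. We name the coordinates after the edges of $G^*$, so that
$y_{0i}:=z_i$ and $y_{ij}:=w_{\{i,j\}}$. The substitution
$z_i\mapsto\zeta_0\zeta_i$, $\tau\mapsto\zeta_0^{-2}$ identifies the Rees algebra
with the edge ring of $G^*$. By~\cite[Proposition 3.1]{Vil95} its ideal is
generated by the binomials
\begin{equation}\label{eq:walk}
\prod_{j\text{ even}}y_{v_jv_{j+1}}-\prod_{j\text{ odd}}y_{v_jv_{j+1}}
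\qquad(0\le j<2k)
\end{equation}
of the closed walks $v_0,v_1,\ldots,v_{2k}=v_0$ in $G^*$. If $k>m+1$, then a
vertex occurs at two even positions below $2k$. The walk splits there into two
shorter closed walks of even length, and its binomial lies in the ideal
generated by theirs. So the walks with $k\le m+1$ suffice.

For each such $k$ multiply~\eqref{eq:walk} by $s^{\sum_{j<2k}v_j(m+1)^j}$, and
let $P_k(y,s)$ be the sum over all closed walks of length $2k$. The exponent
determines the walk. Hence $y\in\hat Y$ iff $P_k(y,\cdot)=0$ for all $k$.
Moreover, $P_k$ is the difference of the traces of two products of $2k$ matrices.
The $(v,v')$ entry of the $j$-th factor is zero unless $\{v,v'\}$ is an edge. For
an edge it is $s^{v(m+1)^j}$ times either $y_{vv'}$ or $1$, depending on the
parity of $j$. So $P_k$ has a circuit of polynomial size, and
Lemma~\ref{lem:witness} yields polynomially many circuits with common zero set
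$\hat Y$.

Now consider a tensor $T\in\C^{\mathcal E}\otimes\C^m\otimes\C^m\otimes\C^m$. By
an {\em $i$-fiber} we mean a vector obtained by fixing all indices except the
$i$-th. The set $\hat Y$ is closed under scaling $w$ and $z$ separately.
Therefore $T\in X_G$ iff the following conditions hold.
\begin{itemize}
\item $T$ is symmetric in its two middle indices, and the $2\times2$ minors of
its four flattenings vanish. This says that $T$ has the form
$w\otimes z\otimes z\otimes t$.
\item $(w',z')\in\hat Y$ for each $1$-fiber $w'$ and each $2$-fiber $z'$.
\item $\sum_it'_i(z'_i)^4=0$ for each $2$-fiber $z'$ and each $4$-fiber $t'$.
\end{itemize}
These are polynomially many equations given by circuits of polynomial size.
Introduce a variable for each gate, together with the equation of degree at most
two describing that gate, and set the outputs to zero. The resulting zero set is
the graph of a polynomial map on $X_G$, so it is isomorphic to $X_G$.
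\end{proof}

Part (i) of Theorem~\ref{thm:main} is Proposition~\ref{prop:upper}. Part (ii)
is obtained by combining Propositions~\ref{prop:acyclic}, \ref{prop:cone},
and~\ref{prop:equations}.

\end{document}
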